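# A short proof of the Lauret–Nicolini structure theorem for extremally Ricci pinched $G_2$-structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lauret and Nicolini described the Lie algebras that carry an extremally Ricci pinched $G_2$-structure. We prove their theorem in full, including the converse, without a classification of closed $G_2$-structures and without a computer. The abelian ideal comes from traces of the Ricci tensor and of the Jacobi identity. Solvability comes from a covering argument.

## 1. The theorem and earlier work

A left-invariant $G_2$-structure on a Lie group with Lie algebra $\mathfrak g$ is a 3-form which, in some basis $e_1,\dots,e_7$, reads
$$
\varphi=e^{127}+e^{347}+e^{567}+e^{135}-e^{146}-e^{236}-e^{245}
=\omega_3\wedge e^3+\omega_4\wedge e^4+\omega_7\wedge e^7+e^{347},
$$
where
$$
\omega_3=e^{26}-e^{15},\qquad \omega_4=e^{16}+e^{25},\qquad \omega_7=e^{12}+e^{56}.
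$$
We call such a basis *adapted*. It is oriented and orthonormal for the metric of $\varphi$, and
$$
\psi:=*\varphi=e^{3456}+e^{1256}+e^{1234}-e^{2467}+e^{2357}+e^{1457}+e^{1367}.
$$
If $d\varphi=0$, the *torsion* is the unique 2-form $\tau$ with $d\psi=\tau\wedge\varphi$. Following Bryant [Br], a closed structure is *extremally Ricci pinched* (ERP) if $\tau\neq0$ and
$$
d\tau=\tfrac16|\tau|^2\varphi+\tfrac16*(\tau\wedge\tau). \tag{1}
$$
We write $\theta$ for the usual action of endomorphisms on forms. On 2-forms, $\theta(A)\beta=-\beta(A\cdot,\cdot)-\beta(\cdot,A\cdot)$.

**Theorem** (Lauret–Nicolini [LN1, Theorem 1.1]). *Let $\varphi$ be a left-invariant ERP $G_2$-structure on a Lie group. After scaling $\varphi$, there is an adapted basis in which $\tau=e^{12}-e^{56}$ and the following hold.*

- **(i)** *$\mathfrak h=\operatorname{span}\{e_1,\dots,e_6\}$ is a unimodular ideal.*
- **(ii)** *$\mathfrak g_0=\operatorname{span}\{e_7,e_3,e_4\}$ is a subalgebra and $\mathfrak g_1=\operatorname{span}\{e_1,e_2,e_5,e_6\}$ is an abelian ideal. The Lie algebra $\mathfrak g=\mathfrak g_0\ltimes\mathfrak g_1$ is solvable.*
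- **(iii)** *$\mathfrak h_1=\operatorname{span}\{e_3,e_4\}$ is an abelian subalgebra, so $\mathfrak h=\mathfrak h_1\ltimes\mathfrak g_1$.*
- **(iv)** *$\theta(\operatorname{ad}e_i|_{\mathfrak g_1})\tau=\frac13\omega_i$ for $i=3,4,7$.*
- **(v)** *$\sum_{i=3,4,7}\theta(\operatorname{ad}e_i|_{\mathfrak g_1})\omega_i=\tau+(\operatorname{tr}\operatorname{ad}e_7|_{\mathfrak g_0})\,\omega_7$.*

*Conversely, if $\mathfrak g$ satisfies (i)–(v) with $\tau=e^{12}-e^{56}$, then $\varphi$ is ERP with torsion $\tau$.*

In [LN1] the choice of adapted basis is phrased as an equivariant equivalence. The two formulations are the same.

**Earlier work.** Bryant [Br, §4.6] showed that an ERP structure with constant $|\tau|$ has $\tau^3=0$. He also showed that it carries orthogonal foliations of dimensions 3 and 4, and that the Ricci tensor vanishes along the second. Fino and Raffero determined the unimodular Lie algebra that carries an ERP structure [FR2, Theorem 6.7].

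The only proof of the Theorem that I know is the one in [LN1]. The later classification [LN2] starts from the Theorem, and Ball's treatment of left-invariant structures [Ba, Proposition 4.23] uses that classification.

**What is new.** The statement is unchanged. The new part is the proof, mainly Sections 4 and 5. It compares with [LN1] as follows.

| Step | In [LN1] | Here |
|---|---|---|
| $\mathfrak g_1$ is an abelian ideal | A computer check, then calculations with individual structure constants | Trace identities and one comparison of form types (Section 4) |
| Solvability and the ideal $\mathfrak h$ | In the unimodular case, the classification of non-solvable unimodular Lie algebras with closed $G_2$-structures [FR1], together with [FR2] and a lemma of Dotti [Do] | One covering argument (Section 5) |
| (iv), (v) and the converse | General torsion formulas, auxiliary matrices and a table of their actions | Two exterior derivatives (Section 6) |

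The order of the argument also differs. The arXiv version of [LN1, Proposition 4.1] treats the maps induced on $\mathfrak g_1$ by $\operatorname{ad}e_3,\operatorname{ad}e_4,\operatorname{ad}e_7$ as derivations before $\mathfrak g_1$ is known to be an ideal. This is not automatic for complementary subalgebras, so we prove the ideal property first.

We quote no result about ERP structures. The facts of Bryant that we need about them are reproved in Section 3.

## 2. General facts used

All forms are left-invariant, so the Lie derivative is $L_X=\iota_Xd+d\iota_X=\theta(\operatorname{ad}X)$. For an endomorphism $M$, put $|M|^2=\operatorname{tr}MM^t$ and $S(M)=\frac12(M+M^t)$. Then
$$
|M|^2+\operatorname{tr}M^2=2|S(M)|^2\ge0 .
$$
Define $H\in\mathfrak g$ by $\langle H,X\rangle=\operatorname{tr}\operatorname{ad}X$. Note that $H\perp[\mathfrak g,\mathfrak g]$.

**(A) Linear algebra of $G_2$** [Br]. The group $G_2$ is transitive on unit vectors, and $\iota_X\varphi\wedge\iota_X\varphi\wedge\varphi=6|X|^2\mathrm{vol}$. The torsion of a closed structure lies in the Lie algebra of $G_2$. By conjugating it into a maximal torus, we get an adapted basis with
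$$
\tau=a\,e^{12}+b\,e^{34}+c\,e^{56},\qquad a+b+c=0,\qquad a\ge b\ge c .
$$

**(B) The Ricci tensor of any closed $G_2$-structure** [Br, (4.37)]:
$$
\operatorname{Ric}(X,X)=\tfrac14|\tau|^2|X|^2-\tfrac14*\Big(\iota_X\varphi\wedge\iota_X\varphi\wedge\big(d\tau-\tfrac12*(\tau\wedge\tau)\big)\Big).
$$

**(C) The Ricci tensor of any left-invariant metric** [Be, 7.38]:
$$
\operatorname{Ric}(X,X)=-\tfrac12|\operatorname{ad}X|^2-\tfrac12\operatorname{tr}(\operatorname{ad}X)^2+\tfrac14\sum_{j,k}\langle[e_j,e_k],X\rangle^2-\langle[H,X],X\rangle .
$$

**(D) Lie theory.** We use the Levi decomposition. For every real Lie algebra $\mathfrak l$, the ideal $[\mathfrak l,\operatorname{rad}\mathfrak l]$ lies in the nilradical [Ja, II.7]. A non-solvable 3-dimensional Lie algebra is $\mathfrak{su}(2)$ or $\mathfrak{sl}_2(\mathbb R)$, and its finite-dimensional representations integrate to $SU(2)$ or $SL_2(\mathbb R)$ respectively.

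**(E) Coverings.** A local isometry from a complete connected Riemannian manifold to a connected one is a covering map [KN, Chapter IV, Theorem 4.6].

## 3. Bryant's splitting

In Sections 3–5, $\varphi$ is a left-invariant ERP structure.

**Lemma 1** (Bryant). *After scaling, $\tau=e^{12}-e^{56}$ in an adapted basis.*

*Proof.* Write $\tau$ as in (A). Since $a>0>c$, it suffices to show $abc=0$. Put $X=e_7$ and
$$
\alpha=*(\tau\wedge\tau)=2(bc\,e^{127}+ca\,e^{347}+ab\,e^{567}).
$$
By (1), $d\alpha=0$. By inspection, $\alpha\wedge\iota_X\psi=0$. Hence $\alpha\wedge d\iota_X\psi=0$. Since
$$
d\psi=\tau\wedge\varphi=-(a\,e^{3456}+b\,e^{1256}+c\,e^{1234})\wedge e^7,
$$
we obtain
$$
\alpha\wedge L_X\psi=\alpha\wedge\iota_Xd\psi=-6abc\,\mathrm{vol}.
$$

Suppose $abc\ne0$. By (1),
$$
L_X\tau=\iota_Xd\tau=\tfrac13(a^2e^{12}+b^2e^{34}+c^2e^{56}).
$$
The operator $L_X$ changes at most one index of a monomial. Its diagonal entries at $e^{12},e^{34},e^{56}$ are therefore $a/3,\ b/3,\ c/3$.

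Distinct monomials of $\psi$ differ in two indices. So the coefficient of $e^{3456}$ in $L_X\psi$ is $(b+c)/3=-a/3$. Likewise the coefficients of $e^{1256}$ and $e^{1234}$ are $-b/3$ and $-c/3$. This gives $\alpha\wedge L_X\psi=-2abc\,\mathrm{vol}$, a contradiction. ∎

Fix such a basis, and set
$$
P=\operatorname{span}\{e_3,e_4,e_7\},\quad Q=\operatorname{span}\{e_1,e_2,e_5,e_6\},\quad \nu=e^{347},\quad \mu=e^{1256}.
$$
Below, $x,y\in P$ and $u,v\in Q$. The index $i$ runs over $3,4,7$, and the indices $p,q$ run over $1,2,5,6$. A form has *type* $(r,s)$ if it lies in $\Lambda^rP^*\otimes\Lambda^sQ^*$.

Orient $Q$ by $\mu$. The $\omega_i$ are an orthogonal basis of the self-dual forms $\Lambda^+\subset\Lambda^2Q^*$, and $\tau$ is anti-self-dual. In particular $\tau\wedge\omega_i=0$ and $\tau\wedge\tau=-2\mu$. Equation (1) and the torsion equation become
$$
3\,d\tau=\varphi-\nu=\sum_i\omega_i\wedge e^i,\qquad\qquad d\psi=\tau\wedge\nu. \tag{2}
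$$

It follows that $d\nu=0$ and $d\mu=-\tau\wedge d\tau=0$. The kernel of a closed form is a subalgebra, so $Q$ and $P$ are subalgebras. We write $\operatorname{ad}_Q$ and $\operatorname{ad}_P$ for their own adjoint representations. Decompose
$$
[x,u]=A_xu-B_ux,\qquad A_xu\in Q,\quad B_ux\in P.
$$
Thus $A$ is the representation of $P$ on $\mathfrak g/P\cong Q$, and $B$ is the representation of $Q$ on $\mathfrak g/Q\cong P$. We abbreviate $A_i=A_{e_i}$ and $B_p=B_{e_p}$. Cartan's formula gives $L_x\mu=0$ and $L_u\nu=0$, so
$$
\operatorname{tr}A_x=\operatorname{tr}B_u=0. \tag{3}
$$

Finally, $d\tau-\frac12*(\tau\wedge\tau)=\frac13\varphi+\frac23\nu$. The form $\iota_u\varphi$ has type $(1,1)$, so $\iota_u\varphi\wedge\nu=0$. By (A) and (B),
$$
\operatorname{Ric}(u,u)=\tfrac12|u|^2-\tfrac14\cdot\tfrac13\cdot6|u|^2=0\qquad\text{for all }u\in Q. \tag{4}
$$

## 4. The abelian ideal

**Lemma 2.** *$Q$ is spanned by $[Q,Q]$ and the vectors $A_xv$.*

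*Proof.* Otherwise some unit vector $u\in Q$ is orthogonal to all of these. Since $[P,P]\subset P$, it is orthogonal to $[\mathfrak g,\mathfrak g]$. Thus $u^\flat=\langle u,\cdot\rangle$ is closed.

The last two terms of (C) vanish at $X=u$, so (4) gives $S(\operatorname{ad}u)=0$, as in [Mi, Lemma 2.3]. The skew map $\operatorname{ad}u$ preserves $Q$, and hence also $P$. Therefore $L_u$ preserves types.

Put $\sigma=\iota_u\varphi$, which has type $(1,1)$. Then $d\sigma=L_u\varphi=L_u(\varphi-\nu)$ has type $(1,2)$. The identity
$$
u^\flat\wedge\sigma\wedge\sigma=2\,u^\flat\wedge\psi
$$
holds for every unit vector of $\mathfrak g$: it is immediate for $e_7$, and $G_2$ is transitive on unit vectors. Differentiating it and using (2), we get
$$
u^\flat\wedge\sigma\wedge d\sigma=u^\flat\wedge\tau\wedge\nu .
$$
The left side has type $(2,4)$. The right side has type $(3,3)$, and it is nonzero because $\tau$ is nondegenerate on $Q$. This is a contradiction. ∎

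**Lemma 3.** *$Q$ is solvable, every $B_u$ is skew, and $H\in P$. If $Q$ is nilpotent, then it is abelian.*

*Proof.* By (2), $\tau$ is a symplectic form on $Q$. Solvability is then a classical fact [Ch], proved as follows. If $Q$ were not solvable, the Levi decomposition would give $Q=\mathfrak s\oplus\mathbb Rz$ with $\mathfrak s$ simple and $z$ central. Then $\tau([u,v],z)=-d\tau(u,v,z)=0$ for $u,v\in\mathfrak s$. So $z$ would lie in the kernel of $\tau|_Q$, which is impossible.

Put
$$
N=\sum_{p,q}|[e_p,e_q]|^2,\qquad T=\sum_p\operatorname{tr}(\operatorname{ad}_Qe_p)^2,
$$
and let $H_Q$ be the $Q$-component of $H$. Sum each term of (C) over $X=e_p$. Since $\operatorname{ad}e_p$ is block triangular, and using (3) in the last line, we find
$$
\begin{aligned}
\sum_p|\operatorname{ad}e_p|^2&=N+\sum_p|B_p|^2+\sum_i|A_i|^2,\\
\sum_p\operatorname{tr}(\operatorname{ad}e_p)^2&=T+\sum_p\operatorname{tr}B_p^2,\\
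\sum_p\sum_{j,k}\langle[e_j,e_k],e_p\rangle^2&=N+2\sum_i|A_i|^2,\\
\sum_p\langle[H,e_p],e_p\rangle&=\operatorname{tr}\operatorname{ad}_QH_Q=\operatorname{tr}\operatorname{ad}H_Q=|H_Q|^2 .
\end{aligned}
$$
The terms in $A$ cancel in (C), and (4) becomes
$$
\sum_p|S(B_p)|^2+|H_Q|^2+\tfrac14(N+2T)=0. \tag{5}
$$

We claim that $N+2T\ge0$. This is the estimate behind the nonpositive scalar curvature of solvable groups [Mi, §3]. Compute $N$ and $T$ in an orthonormal basis of $Q$ that extends one of $Q'=[Q,Q]$.

- A basis vector $u\in Q'$ contributes nothing to $T$, because $\operatorname{ad}_Qu$ is nilpotent by (D).
- A basis vector $u\perp Q'$ contributes $\operatorname{tr}M_u^2$ to $T$, where $M_u=\operatorname{ad}u|_{Q'}$, because $\operatorname{ad}_Qu$ maps $Q$ into $Q'$. Its brackets with $Q'$ contribute $2|M_u|^2$ to $N$.

Hence $N+2T\ge2\sum_{u\perp Q'}\big(|M_u|^2+\operatorname{tr}M_u^2\big)\ge0$, as claimed.

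All three terms of (5) therefore vanish. So each $B_u$ is skew and $H_Q=0$. If $Q$ is nilpotent, then $T=0$, and hence $N=0$. ∎

**Proposition 4.** *$Q$ is an abelian ideal.*

*Proof.* Suppose $B\ne0$. By Lemma 3, its image is a solvable subalgebra of $\mathfrak{so}(3)$, hence a line. So
$$
B_u=\lambda(u)R
$$
for a nonzero skew map $R$ and a nonzero $\lambda\in Q^*$ that vanishes on $[Q,Q]$. We show that $\lambda(A_xu)=0$ for all $x$ and $u$, which contradicts Lemma 2.

The $P$-component of the Jacobi identity $[u,[x,y]]=[[u,x],y]+[x,[u,y]]$ is
$$
[B_u,\operatorname{ad}_Px]\,y-[B_ux,y]=\lambda(A_yu)\,Rx-\lambda(A_xu)\,Ry. \tag{6}
$$
Regard both sides as linear maps of $y\in P$ and take traces. By (3), and because $H\in P$, the left side has trace
$$
-\operatorname{tr}\operatorname{ad}_P(B_ux)=-\langle H,B_ux\rangle=-\langle H,[u,x]\rangle=0 .
$$
The right side has trace $\lambda(A_{Rx}u)$. Thus $\lambda(A_yu)=0$ whenever $y\in\operatorname{im}R$.

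For $x\in\ker R$, equation (6) reads
$$
\lambda(u)\,[R,\operatorname{ad}_Px]=-\lambda(A_xu)\,R .
$$
Multiplying by $R$ and taking traces gives $\lambda(A_xu)\operatorname{tr}R^2=0$, so $\lambda(A_xu)=0$. Since $P=\operatorname{im}R\oplus\ker R$, we have reached the contradiction.

Hence $B=0$, which means that $Q$ is an ideal. It is solvable, and Lemma 2 now says $Q=[\mathfrak g,Q]$. So $Q$ is nilpotent by (D), and abelian by Lemma 3. ∎

## 5. Solvability

For $x\in P$, put $\omega_x=\sum_ie^i(x)\,\omega_i$. By (2),
$$
\theta(A_x)\tau=L_x\tau=\iota_xd\tau=\tfrac13\omega_x. \tag{7}
$$
So the orbit of $\tau$ in $\Lambda^2Q^*\cong\mathbb R^{3,3}$ is spacelike for the wedge product. This picture is due to Baraglia [Bar] and, for ERP structures, to Ball [Ba]. We combine it with the standard argument that a complete spacelike submanifold of maximal dimension is an entire graph.

**Proposition 5.** *$P$ is solvable.*

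*Proof.* Otherwise $P$ is the Lie algebra of $K=SU(2)$ or $K=SL_2(\mathbb R)$. By (D) and (3), $A$ integrates to an action of $K$ on $Q$ that preserves $\mu$. Let $\beta^\pm$ denote the self-dual and anti-self-dual parts of $\beta\in\Lambda^2Q^*$, so that
$$
\beta\wedge\beta=(|\beta^+|^2-|\beta^-|^2)\,\mu .
$$
Define
$$
F:K\to\Lambda^+\cong\mathbb R^3,\qquad F(k)=3\,(k\cdot\tau)^+ .
$$
By (7), the derivative of $F$ at $k$ along the left-invariant field $x$ is $(k\cdot\omega_x)^+$. Since $k$ preserves $\mu$,
$$
(k\cdot\omega_x)\wedge(k\cdot\omega_x)=\omega_x\wedge\omega_x=2|x|^2\mu .
$$
Hence $|dF_k(x)|^2\ge2|x|^2$.

Thus $F$ is a local diffeomorphism. The pullback of the Euclidean metric dominates a left-invariant metric on $K$, so it is complete. By (E), $F$ is a covering of $\mathbb R^3$, hence a diffeomorphism. This is impossible, since $SU(2)$ is compact and $SL_2(\mathbb R)$ is not simply connected. ∎

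## 6. Proof of the Theorem

**Choice of basis.** One of the two $SU(2)$ factors of $SO(Q)$ fixes every anti-self-dual form and induces every rotation of $\Lambda^+$. Given $r\in SO(P)$, choose $k$ in this factor with $k\cdot\omega_x=\omega_{rx}$ for all $x$. Then $r\oplus k$ preserves $\tau$, $\nu$ and $\sum_i\omega_i\wedge e^i$, and hence $\varphi$. So any unit vector of $P$ can serve as $e_7$ in Lemma 1, with $P$ and $Q$ unchanged.

Choose $e_7\in P$ so that $e_7\perp[P,P]$ and $H\in\mathbb Re_7$. If $H\neq0$, take $e_7=H/|H|$, which lies in $P$ by Lemma 3. If $H=0$, such a vector exists by Proposition 5.

**Conditions (i)–(iii).** Here $\mathfrak g_0=P$ is a subalgebra, and $\mathfrak g_1=Q$ is an abelian ideal by Proposition 4.

The subspace $\mathfrak h=e_7^\perp$ contains $[\mathfrak g,\mathfrak g]$, so it is an ideal. For $X\in\mathfrak h$ we have $\operatorname{tr}(\operatorname{ad}X|_{\mathfrak h})=\langle H,X\rangle=0$, so $\mathfrak h$ is unimodular.

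Because $\operatorname{tr}A_x=0$, the subalgebra $\mathfrak h_1=\mathfrak h\cap P$ is also unimodular. It is 2-dimensional, hence abelian. The chain $\mathfrak g\supset\mathfrak h\supset Q\supset0$ has abelian quotients, so $\mathfrak g$ is solvable.

**Conditions (iv), (v) and the converse.** Now let $\mathfrak g$ be any Lie algebra satisfying (i)–(iii). Put
$$
\tau=e^{12}-e^{56},\qquad A_i=\operatorname{ad}e_i|_{\mathfrak g_1},\qquad t=\operatorname{tr}\operatorname{ad}e_7|_{\mathfrak g_0}.
$$
Conditions (i)–(iii) give
$$
d\beta=\sum_ie^i\wedge\theta(A_i)\beta\quad\text{for }\beta\in\Lambda\mathfrak g_1^*,\qquad de^{34}=-t\nu,\qquad de^{47}=de^{73}=0,\qquad d\nu=0 .
$$
Since $\psi=\mu+\omega_3\wedge e^{47}+\omega_4\wedge e^{73}+\omega_7\wedge e^{34}$, it follows that
$$
d\tau=\sum_i\theta(A_i)\tau\wedge e^i,\qquad
d\psi=d\mu+\Big(\sum_i\theta(A_i)\omega_i-t\,\omega_7\Big)\wedge\nu .
$$

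By the first formula, (iv) is equivalent to the first equation of (2). That equation implies $d\varphi=0$ and $d\mu=-\tau\wedge d\tau=0$. Given this, the second formula shows that (v) is equivalent to the second equation of (2).

Thus (iv) and (v) hold together exactly when $\varphi$ is closed, has torsion $\tau$, and satisfies (1). This completes the proof of both directions. ∎
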